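\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\ACMVF}{\mathrm{ACMVF}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title[Unidimensional metric theories]
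{Unidimensional metric theories need not be superstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski proved that every unidimensional first order theory is superstable, solving a
problem of Shelah. We show that in continuous logic the same problem has a negative answer.
Each completion of the theory $\ACMVF$ of algebraically closed metric valued fields, which is
known to be strictly stable, is unidimensional: no two non-algebraic types are orthogonal, even
in imaginary sorts. We also show that superstability fails on every non-algebraic type of this
theory, that there are no regular types, and that there are no Vaughtian pairs. The theory has
a unique $\omega_1$-saturated model in each of a proper class of density characters. In every
regular uncountable density character $\kappa$, on the other hand, we construct $2^\kappa$
models whose underlying metric spaces are pairwise non-isometric.
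\end{abstract}

\maketitle

\section{Introduction}

Much of stability theory carries over from classical first order logic to structures based on
complete metric spaces. This paper concerns one of its basic theorems that does not. We work
in continuous logic, for which our references are Ben Yaacov, Berenstein, Henson and Usvyatsov
\cite{BBHU} and Ben Yaacov and Usvyatsov \cite{BU}.

A stable theory is \emph{unidimensional} if no two of its non-algebraic types are orthogonal.
The idea goes back to the analysis of uncountable categoricity by Baldwin and Lachlan
\cite{BL}. It was developed by Shelah \cite{Sh}, who asked whether every unidimensional theory
is superstable. Hrushovski \cite{Hr} proved that it is, and Shami \cite{Sha} proved the
corresponding statement for countable simple theories that eliminate hyperimaginaries. For
metric structures, unidimensionality enters the proofs of Morley's categoricity theorem by
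Ben Yaacov \cite{BYcat} and by Shelah and Usvyatsov \cite{SU}, and Hanson \cite{Ha} has studied
how much of the Baldwin--Lachlan analysis survives. As far as we know, Shelah's problem has
remained open in this setting.

We solve it negatively. The counterexample is the theory $\ACMVF$ of complete, algebraically
closed fields with a non-trivial non-archimedean absolute value. Ben Yaacov \cite{BYmvf}
introduced this theory and proved that it has quantifier elimination and is stable but not
superstable. Our main result, Theorem \ref{main}, is that every completion of $\ACMVF$ is
unidimensional. We go on to show that the failure of superstability is hereditary: it occurs
among the extensions of any non-algebraic type, in any imaginary sort. In particular there are
no minimal types and no regular types. The theory has no Vaughtian pairs, and the saturation
and the size of an $\omega_1$-saturated model are both determined by a single cardinal.
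Nevertheless there are $2^\kappa$ models in every regular uncountable density character
$\kappa$. For comparison, a countable unidimensional classical theory has at most
$2^{2^\omega}$ models in any cardinality; see Shelah \cite{Sh} and Hart, Hrushovski and
Laskowski \cite{HHL}.

The one dimension of a model is the transcendence degree of its residue field. That the residue
field controls independence is familiar from the classical theory of algebraically closed valued
fields; see Haskell, Hrushovski and Macpherson \cite{HHM}. Two things change in the metric
setting. The value group is contained in $\R^{>0}$, so it is not a second source of growth. The
residue field is a quotient by the open relation $|x-y|<1$, so it is not given as an imaginary
sort, and we have to reach it through the closed balls of radius $r$, for $r$ close to $1$.

The paper is arranged as follows.

Sections \ref{fields} and \ref{stability} collect what we need about valued fields and about
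stability in continuous logic. In Section \ref{theory} we recall the theory $\ACMVF$ and show
that over an $\omega_1$-saturated model, every non-algebraic $1$-type is an affine image of one
type, the Gauss type.

In Section \ref{gauss} we describe forking for the Gauss type in terms of balls. This is used in
Section \ref{uni} to prove unidimensionality.

In Section \ref{properties} we show that no non-algebraic type is superstable or regular, and
that there are no Vaughtian pairs.

In Section \ref{saturated} we describe the saturated models, and check that $\ACMVF$ is also
unidimensional according to the definition of Shelah and Usvyatsov. In Section \ref{many} we
build large families of models.

In Section \ref{strong} we discuss the stronger hypothesis that \emph{all} large
$\omega_1$-saturated models are saturated, which is sometimes taken as the definition of
unidimensionality for classical theories. That hypothesis still implies superstability, so the
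two definitions are not equivalent in continuous logic.

\section{Valued fields}
\label{fields}

By a \emph{valued field} we mean a field with a non-trivial absolute value that takes real
values and satisfies $|x+y|\leq\max\{|x|,|y|\}$. In this section $K$, $L$ and $N$ denote
complete, algebraically closed subfields of one complete, algebraically closed valued field.
The residue field $\widetilde K$ of $K$ is algebraically closed, and the value group
$|K^\times|$ is dense in $\R^{>0}$. The closure of an algebraically closed subfield is again
algebraically closed. We write $K\langle a\rangle$ for the closure of the algebraic closure of
$K(a)$. The field $K$ is \emph{spherically complete} if every decreasing sequence of closed
balls in $K$ has a common point.

The lemmas below are elementary. They belong to the circle of ideas behind the classification
of the points of the affine line in Berkovich \cite{Be}. We include the proofs.

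\begin{definition}
Let $\dist(a,K)=\inf\{|a-c| : c\in K\}$. An element $c\in K$ at which the infimum is attained
is a \emph{nearest point} to $a$ in $K$. For $K\subseteq L$, we say $K$ is \emph{proximinal}
in $L$ if every element of $L$ has a nearest point in $K$.

An element $b$ is \emph{Gauss over $K$} if $|b|=\dist(b,K)=1$.
\end{definition}

Thus $b$ is Gauss over $K$ exactly when $|b|\leq1$ and the residue of $b$ is not in
$\widetilde K$. In that case $|b-c|=\max\{1,|c|\}$ for all $c\in K$, and every $b'$ with
$|b-b'|<1$ is also Gauss over $K$.

\begin{lemma}
\label{affine}
Suppose $K$ is spherically complete and $|K^\times|=\R^{>0}$. Then every $a\notin K$ can be
written as $a=c+sb$, where $c\in K$, $s\in K^\times$, and $b$ is Gauss over $K$.
\end{lemma}
\begin{proof}
Let $\rho=\dist(a,K)>0$. Choose $c_n\in K$ so that $\rho_n=|a-c_n|$ is non-increasing with
limit $\rho$. The balls $\{x\in K: |x-c_n|\leq\rho_n\}$ decrease, so they have a common point
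$c$. Then $|a-c|\leq\rho_n$ for every $n$, and hence $|a-c|=\rho$. Take $s\in K$ with
$|s|=\rho$, and put $b=(a-c)/s$.
\end{proof}

\begin{lemma}
\label{prox}
\begin{enumerate}
\item If $K$ is proximinal in $L$ and $L$ is proximinal in $N$, then $K$ is proximinal in $N$.
\item If $K\subseteq L$ and all elements of some dense subset of $L$ have nearest points in $K$,
then $K$ is proximinal in $L$.
\item If $b$ is Gauss over $K$, then $K$ is proximinal in $K\langle b\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $z\in N$, let $y$ be a nearest point to $z$ in $L$, and $c$ a nearest point to $y$ in
$K$. For $c'\in K$ we have $|z-y|\leq|z-c'|$, and therefore $|y-c|\leq|y-c'|\leq|z-c'|$. Hence
$|z-c|\leq|z-c'|$.

(2) Let $z\in L\setminus K$. Take $z'$ in the dense subset with $|z-z'|<\dist(z,K)$. Then
$|z-c|=|z'-c|$ for all $c\in K$, so a nearest point to $z'$ is a nearest point to $z$.

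(3) By (2) it is enough to consider $z\notin K$ algebraic over $K(b)$. Then $b$ is algebraic
over $K(z)$, so the residue of $b$ is algebraic over the residue field of $K(z)$. The latter is
therefore larger than $\widetilde K$.

Suppose $z$ has no nearest point in $K$. For each $c\in K$ there is $c'\in K$ with
$|z-c'|<|z-c|$, and then $z-c=(c'-c)(1+u)$ with $|u|<1$. Since polynomials over $K$ split into
linear factors, every non-zero element of $K(z)$ has the form $s(1+u)$ with $s\in K$ and
$|u|<1$. So $K(z)$ has residue field $\widetilde K$, a contradiction.
\end{proof}

We will often use series whose terms decrease in absolute value without tending to $0$.

\begin{definition}
Let $0<\rho<1$. A \emph{$\rho$-scale} is a sequence $(t_n)$ with
$1=|t_0|>|t_1|>\cdots$ and $\lim|t_n|=\rho$; we normalize it so that $t_0=1$. Given a
$\rho$-scale and a sequence $(u_n)$ with $|u_n|\leq1$, put $c_n=\sum_{k<n}t_ku_k$. We call $x$
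a \emph{pseudo-sum} of $(u_n)$ if $|x-c_n|\leq|t_n|$ for all $n$.
\end{definition}

Every $K$ contains a $\rho$-scale for every $\rho\in(0,1)$. The conditions on $x$ describe a
decreasing sequence of closed balls, starting with the unit ball. So pseudo-sums exist in any
spherically complete field that contains the $t_n$ and the $u_n$.

\begin{lemma}
\label{sums}
Fix a $\rho$-scale, and let $x$ and $y$ be pseudo-sums of $(u_n)$ and $(v_n)$, respectively.
\begin{enumerate}
\item For every $n$ we have $|(x-c_n)/t_n-u_n|<1$.
\item If $u_k=v_k$ for $k<n$ and $|u_n-v_n|=1$, then $|x-y|=|t_n|>\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left side in (1) equals $|x-c_{n+1}|/|t_n|\leq|t_{n+1}|/|t_n|$. In (2) the two sequences
have the same $c_n$, so (1) gives $|(x-y)/t_n-(u_n-v_n)|<1$.
\end{proof}

\section{Some continuous stability theory}
\label{stability}

In this section $T$ is a complete continuous theory in a countable signature, with non-compact
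models. We work in a universal domain $\U$ for $T$. Parameter sets are small, and models are
small elementary submodels of $\U$. We allow elements of all imaginary sorts, that is, of the
completed quotients of finite or countable powers of $\U$ by definable pseudometrics. Every
imaginary element is definable over a countable set of ordinary elements. The operators $\dcl$
and $\acl$ are taken in these sorts. Recall that $e\in\acl(C)$ when the set of realizations of
$\tp(e/C)$ is compact, and that the type is then called \emph{algebraic}. For a model $M$ we
have $\acl(M)=\dcl(M)$. We write $AB$ for $A\cup B$, and $a\equiv_Cb$ for
$\tp(a/C)=\tp(b/C)$.

The distance between two types over $A$ is the least distance between their realizations. The
theory is \emph{$\lambda$-stable} if $S_1(A)$ has density character at most $\lambda$ for this
metric whenever $|A|\leq\lambda$. It is \emph{stable} if it is $\lambda$-stable for some
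infinite $\lambda$, and \emph{superstable} if it is $\lambda$-stable for all sufficiently large
$\lambda$.

We write $A\ind_CB$ if $\tp(A/BC)$ does not divide over $C$. Otherwise we say that $A$
\emph{forks with} $B$ over $C$.

\begin{fact}
\label{forking}
Suppose $T$ is stable.
\begin{enumerate}
\item The relation $\ind$ satisfies invariance, symmetry, transitivity, finite character and
extension. For countable $A$ and any $B$, there is a countable $B_0\subseteq B$ with
$A\ind_{B_0}B$ (local character). Types over models are stationary.
\item A partial type over $B\supseteq C$ that does not divide over $C$ has a completion over $B$
that does not fork over $C$.
\item If $A\ind_CB$, then $\acl(AC)\ind_C\acl(BC)$ and $\acl(AC)\cap\acl(BC)=\acl(C)$.
\item $T$ is $\lambda$-stable whenever $\lambda^\omega=\lambda$.
\end{enumerate}
\end{fact}
\begin{proof}
See Ben Yaacov, Berenstein, Henson and Usvyatsov \cite[Section 14]{BBHU}, Ben Yaacov and
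Usvyatsov \cite{BU}, and Ben Yaacov \cite{BYsim}.
\end{proof}

By (3), non-forking extensions of non-algebraic types are non-algebraic.

\begin{definition}
\label{defuni}
Suppose $T$ is stable. Types $p$ over $A$ and $q$ over $B$ are \emph{orthogonal} if
$a\ind_Cb$ whenever $C\supseteq AB$ and $a$, $b$ realize non-forking extensions of $p$, $q$ to
$C$. The theory is \emph{unidimensional} if no two non-algebraic types are orthogonal. A
non-algebraic stationary type is \emph{regular} if it is orthogonal to all of its forking
extensions.
\end{definition}

\section{The theory \texorpdfstring{$\ACMVF$}{ACMVF} and its \texorpdfstring{$1$}{1}-types}
\label{theory}

Following Ben Yaacov \cite{BYmvf}, we represent a complete valued field $K$ by its projective
line $K\PP=K\cup\{\infty\}$. Its points are written $[a:a^*]$ with $\max\{|a|,|a^*|\}=1$. The
signature is countable. It has a constant for $\infty$ and, for each polynomial
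$P\in\mathbb{Z}[X_1,\dots,X_n]$, a predicate whose value is
$|P^h(a_1,a_1^*,\dots,a_n,a_n^*)|$, where $P^h$ is the homogenization of $P$ in each variable
separately. The metric is the ultrametric given by
\[
d(x,y)=\frac{|x-y|}{\max\{1,|x|\}\max\{1,|y|\}},\qquad
d(x,\infty)=\frac{1}{\max\{1,|x|\}}.
\]
In particular, $d(x,y)=\min\{1,|x-y|\}$ when $|x|\leq1$. The map $x\mapsto1/x$ is an isometry.

\begin{fact}
\label{acmvf}
The projective lines over complete, algebraically closed valued fields are exactly the models
of a continuous theory $\ACMVF$. This theory has quantifier elimination, and its completions
are stable.
\end{fact}
\begin{proof}
See Ben Yaacov \cite[Section 2]{BYmvf}.
\end{proof}

\begin{notation}
From here through Section \ref{many}, $T$ is a completion of $\ACMVF$; for example, $T$ may be
the theory of the projective line over $\mathbb{C}_p$. We identify a model with its field. By
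quantifier elimination, the models are then the small, closed, algebraically closed subfields
of $\U$ on which the absolute value is non-trivial. A \emph{field element} is an ordinary
element of $\U$ other than $\infty$.
\end{notation}

\begin{lemma}
\label{types}
Let $K$ be a model and let $a,a'$ be field elements. Then $a\equiv_Ka'$ if and only if
$|a-c|=|a'-c|$ for all $c\in K$.
\end{lemma}
\begin{proof}
The type of $a$ determines $|a-c|=d(a,c)/(d(a,\infty)d(c,\infty))$. Conversely, since
polynomials over $K$ split, these numbers determine $|f(a)|$ for every $f\in K[X]$. Hence they
determine the values at $a$ of all atomic formulas over $K$. Now apply quantifier elimination.
\end{proof}

An element $b$ is Gauss over $K$ if and only if $d(b,y)=1$ for all $y\in K\PP$. These
conditions are finitely satisfiable because $\widetilde K$ is infinite. By Lemma \ref{types}
they determine a complete type, which we call the \emph{Gauss type} over $K$.

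\begin{proposition}
\label{onetypes}
Let $K$ be an $\omega_1$-saturated model. Then $K$ is spherically complete and
$|K^\times|=\R^{>0}$. Consequently, every field element $a\notin K$ is interdefinable over $K$
with an element of $K(a)$ that is Gauss over $K$.
\end{proposition}
\begin{proof}
The closed ball $|x-c|\leq r$ is the set of solutions in $K\PP$ of the closed condition
$d(x,c)\leq r\,d(x,\infty)d(c,\infty)$. So $K$ is spherically complete. For $0<r<1$ the
condition $d(x,0)=r$ is approximately satisfiable, since $|K^\times|$ is dense. It therefore
has a solution in $K$, and this solution has absolute value $r$. The last statement follows from
Lemma \ref{affine}.
\end{proof}

\section{Forking for the Gauss type}
\label{gauss}

In this section we show that a Gauss element forks with a set exactly when that set locates it,
up to a compact set of choices, in a ball of radius less than $1$.

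\begin{lemma}
\label{gaussnf}
Let $K\subseteq N$ be models and let $b$ be Gauss over $K$. Then $b\ind_KN$ if and only if $b$
is Gauss over $N$.
\end{lemma}
\begin{proof}
Let $(N_i)$ be a $K$-indiscernible sequence of copies of $N$. An element that is Gauss over a
model containing all the $N_i$ is Gauss over each of them. So the Gauss type over $N$ does not
divide over $K$. By stationarity, it is the only non-forking extension to $N$ of the Gauss type
over $K$.
\end{proof}

\begin{notation}
Let $0<r<1$. Since $d$ is an ultrametric, $d_r(x,y)=\max\{d(x,y)-r,0\}$ is a definable
pseudometric. We write $[b]_r$ for the image of $b$ in the corresponding imaginary sort. Thus
$[b]_r=[c]_r$ if and only if $d(b,c)\leq r$. If $r\leq r'<1$, then $[b]_{r'}\in\dcl([b]_r)$.
\end{notation}

\begin{proposition}
\label{balls}
Let $K$ be a model, let $b$ be Gauss over $K$, and let $C$ be any set of imaginary elements.
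The following are equivalent:
\begin{enumerate}
\item $b$ forks with $C$ over $K$;
\item $[b]_r\in\acl(KC)$ for some $r<1$;
\item $[b]_r\in\acl(KC)$ for all $r<1$ sufficiently close to $1$.
\end{enumerate}
Moreover, $[b]_r\notin\acl(K)$ for every $r<1$.
\end{proposition}
\begin{proof}
There are infinitely many elements that are Gauss over $K$ and have distinct residues. Their
images are $K$-conjugates of $[b]_r$ at mutual distance $1-r$. This proves the last statement.
Together with Fact \ref{forking}(3), it shows that (2) implies (1). Clearly (2) and (3) are
equivalent.

Assume (1). By extension, there is a model $N\supseteq K$ such that $C\subseteq\dcl(N)$ and
$b\ind_{KC}N$. Since $b$ forks with $N$ over $K$, Lemma \ref{gaussnf} shows that $b$ is not
Gauss over $N$. So there are $c\in N$ and $r\in(0,1)$ with $|b-c|\leq r$. Then
$[b]_r=[c]_r$ belongs to both $\dcl(b)$ and $\dcl(N)$. By Fact \ref{forking}(3) it belongs to
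$\acl(KC)$.
\end{proof}

\begin{corollary}
\label{weight}
Let $b$ be Gauss over a model $K$. If $b$ forks over $K$ both with $C$ and with $D$, then $C$
forks with $D$ over $K$.
\end{corollary}
\begin{proof}
For $r$ close to $1$, the element $[b]_r$ lies in $\acl(KC)\cap\acl(KD)$ but not in $\acl(K)$.
\end{proof}

\section{Unidimensionality}
\label{uni}

We now show that every non-algebraic type interacts with the Gauss type. At first we allow the
base to be enlarged. No description of the imaginary sorts is needed.

\begin{lemma}
\label{enlarge}
Let $K$ be a model and $e\notin\acl(K)$ an imaginary element. There are a model $L\supseteq K$
with $e\ind_KL$ and an element $b$, Gauss over $L$, such that $e$ forks with $b$ over $L$.
\end{lemma}
\begin{proof}
Choose field elements $a_0,a_1,\dots$ with $e\in\dcl(a_0,a_1,\dots)$. Using extension, choose
$\omega_1$-saturated models $L_0\subseteq L_1\subseteq\cdots$ such that
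\[
K\subseteq L_0,\qquad e\ind_KL_0,\qquad a_n\in L_{n+1},\qquad e\ind_{L_na_n}L_{n+1}.
\]
Suppose $e\ind_{L_n}a_n$ for all $n$. By transitivity, $e\ind_KL_n$ for all $n$. By finite
character, $e\ind_K\bigcup_nL_n$. Since $e$ is definable over this union, we get
$e\in\acl(K)$, contrary to hypothesis.

So there is a least $n$ for which $e$ forks with $a_n$ over $L_n$. Put $L=L_n$. Minimality of
$n$ gives $e\ind_KL$. We have $a_n\notin L$, so by Proposition \ref{onetypes} the element $a_n$
is interdefinable over $L$ with some $b$ that is Gauss over $L$. Then $e$ forks with $b$ over
$L$.
\end{proof}

Over an $\omega_1$-saturated model, the additional parameters can be found inside the model.

\begin{proposition}
\label{meet}
Let $K$ be an $\omega_1$-saturated model and $e\notin\acl(K)$ an imaginary element. There are
an element $b$ that is Gauss over $K$, a separable model $K_1\subseteq K$, and $r<1$ such that
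$[b]_r\in\acl(K_1e)$. In particular, $e$ forks with $b$ over $K$.
\end{proposition}
\begin{proof}
Take $L$ and $b_0$ as provided by Lemma \ref{enlarge}. By local character there are separable
models $K_0\subseteq K$ and $L_0\subseteq L$ such that
\[
K_0\subseteq L_0,\qquad e\ind_{K_0}K,\qquad eb_0\ind_{L_0}L.
\]
Then $e\ind_{K_0}L_0$. Also $e$ forks with $b_0$ over $L_0$, since otherwise transitivity would
give $e\ind_{L_0}Lb_0$, and hence $e\ind_Lb_0$. By Proposition \ref{balls},
$[b_0]_r\in\acl(L_0e)$ for some $r<1$.

Since $K$ is $\omega_1$-saturated, some automorphism $\sigma$ of $\U$ fixes $K_0$ pointwise and
carries $L_0$ onto a model $K_1\subseteq K$. Both $e$ and $\sigma(e)$ realize the non-forking
extension of $\tp(e/K_0)$ to $K_1$. After composing $\sigma$ with an automorphism over $K_1$,
we may therefore assume $\sigma(e)=e$.

Choose $b\equiv_{K_1e}\sigma(b_0)$ with $b\ind_{K_1e}K$. Then $b$ is Gauss over $K_1$ and
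$[b]_r\in\acl(K_1e)$. Since $e\ind_{K_1}K$, transitivity gives $eb\ind_{K_1}K$. So $b$ is Gauss
over $K$, by Lemma \ref{gaussnf}. The final statement follows from Proposition \ref{balls}.
\end{proof}

\begin{theorem}
\label{main}
Every completion $T$ of $\ACMVF$ is unidimensional. Indeed, if $K$ is an $\omega_1$-saturated
model, then any two non-algebraic types over $K$, in any imaginary sorts, have realizations
that fork with each other over $K$.
\end{theorem}
\begin{proof}
Let $e$ and $e'$ realize the two types. By Proposition \ref{meet}, there are $b$ and $b'$,
both Gauss over $K$, such that $e$ forks with $b$ and $e'$ forks with $b'$ over $K$. We have
$b\equiv_Kb'$. Moving $e'b'$ by an automorphism over $K$, we may assume $b=b'$. By Corollary
\ref{weight}, $e$ forks with $e'$ over $K$.

Any two non-algebraic types have non-forking extensions to a common $\omega_1$-saturated model,
and these extensions are non-algebraic. So the two types are not orthogonal.
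\end{proof}

Ben Yaacov \cite{BYmvf} proved that $\ACMVF$ is not superstable. This also follows, for each
completion, from Theorem \ref{nosuper} below. We therefore have the answer to Shelah's problem
for metric structures.

\begin{corollary}
There is a complete continuous theory in a countable signature that is stable and
unidimensional but not superstable.
\end{corollary}

\section{Further properties of \texorpdfstring{$\ACMVF$}{ACMVF}}
\label{properties}

In this section we use Proposition \ref{meet} to transfer information from the Gauss type to
arbitrary types. The first step is to express its conclusion by a single formula.

\begin{lemma}
\label{uniform}
Suppose $[b]_r\in\acl(Ce)$ and $r<\rho<1$. There are an integer $m$ and a non-negative formula
$\varphi(x,y)$ over $C$ such that $\varphi(e,b)=0$ and, for every $e'$ in the sort of $e$, the
set $\{y:\varphi(e',y)\leq1\}$ does not contain $m$ points at mutual distance at least $\rho$.
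\end{lemma}
\begin{proof}
The $Ce$-conjugates of $[b]_r$ form a compact set. So for some $m$, there are no $m$ of them at
mutual $d_r$-distance at least $\rho-r$. Let $\pi(x,y)=\tp(e,b/C)$. Then
\[
\pi(x,y_1)\cup\dots\cup\pi(x,y_m)\cup\{d(y_i,y_j)\geq\rho : i<j\}
\]
is inconsistent. By compactness it remains inconsistent when $\pi$ is replaced by a single
condition $\psi\leq\epsilon$, where $\psi\geq0$, $\psi(e,b)=0$ and $\epsilon>0$. Take
$\varphi=\psi/\epsilon$.
\end{proof}

The next proof uses a $\lambda$-branching tree of parameters whose branches give uniformly
separated types. Carlisle and Henson \cite[Section 8]{CH} use such a tree to compute the
stability spectrum of richly branching $\R$-trees. Here the nodes of the tree are balls, and
Lemma \ref{uniform} passes the separation on to the given type.

\begin{theorem}
\label{nosuper}
Let $p$ be a non-algebraic type over a set $A$, in any imaginary sort, and let
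$\lambda\geq|A|$ be infinite. There is a set $B\supseteq A$ of cardinality $\lambda$ such that
the space of extensions of $p$ to $B$ has density character at least $\lambda^\omega$.

In particular, $T$ is $\lambda$-stable if and only if $\lambda^\omega=\lambda$.
\end{theorem}
\begin{proof}
Take an $\omega_1$-saturated model $K$ with $A\subseteq\dcl(K)$, and a realization $e$ of $p$
with $e\ind_AK$. Let $b$, $K_1$ and $r$ be given by Proposition \ref{meet}. Enlarge $K_1$
inside $K$ to a model of density character at most $\lambda$ with $A\subseteq\dcl(K_1)$. Fix
$\rho\in(r,1)$, and take $m$ and $\varphi$ as in Lemma \ref{uniform}, with $C=K_1$. By uniform
continuity there is $\delta>0$ such that
\[
d(x,x')<\delta\quad\Longrightarrow\quad|\varphi(x,y)-\varphi(x',y)|\leq1\ \text{ for all }y.
\]

Fix a $\rho$-scale in $K_1$. Choose elements $u_i$, for $i<\lambda$, that are Gauss over $K_1$
and have distinct residues. Let $B$ consist of $A$, the $u_i$, and a dense subset of $K_1$ of
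cardinality at most $\lambda$. For each $\eta\colon\omega\to\lambda$, let $b_\eta\in\U$ be a
pseudo-sum of $(u_{\eta(n)})_n$. Since $|b_\eta-u_{\eta(0)}|<1$, the element $b_\eta$ is Gauss
over $K_1$. So there is $e_\eta$ with $e_\eta b_\eta\equiv_{K_1}eb$. The type
$p_\eta=\tp(e_\eta/B)$ extends $p$.

Claim: for any type $q$ over $B$ in the sort of $e$, fewer than $m$ functions $\eta$ satisfy
$d(q,p_\eta)<\delta$.

To see this, let $e'$ realize $q$. For each such $\eta$ there is a pair
$e'_\eta b'_\eta\equiv_Be_\eta b_\eta$ with $d(e',e'_\eta)<\delta$. We have
$\varphi(e'_\eta,b'_\eta)=0$, so $\varphi(e',b'_\eta)\leq1$. Automorphisms over $B$ fix the
scale and the $u_i$, so $b'_\eta$ is still a pseudo-sum of $(u_{\eta(n)})_n$. By Lemma
\ref{sums}(2), the points $b'_\eta$ are at mutual distance greater than $\rho$. The Claim now
follows from the choice of $m$ and $\varphi$.

There are $\lambda^\omega$ functions $\eta$, so by the Claim a dense set of extensions of $p$
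has at least $\lambda^\omega$ members. The last assertion follows by taking for $p$ a
non-algebraic $1$-type over $\emptyset$, and using Fact \ref{forking}(4).
\end{proof}

\begin{corollary}
Every non-algebraic stationary type of $T$ has a non-algebraic forking extension. There are no
regular types, in any imaginary sort.
\end{corollary}
\begin{proof}
Suppose $p$ is a non-algebraic stationary type over $A$ whose forking extensions are all
algebraic. Take $\lambda\geq|A|$ of cofinality $\omega$, so that $\lambda^\omega>\lambda$. Let
$B$ be as in Theorem \ref{nosuper}, and let $N$ be a model of density character $\lambda$ with
$B\subseteq\dcl(N)$. All but one of the extensions of $p$ to $N$ are realized in $\dcl(N)$. So
they form a space of density character at most $\lambda$, and the same is true of their
restrictions to $B$. This contradicts the choice of $B$.

Thus $p$ has a non-algebraic forking extension. By Theorem \ref{main}, it is not orthogonal to
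$p$.
\end{proof}

In a stable classical theory with infinite models there is always a non-algebraic stationary
type whose forking extensions are all algebraic. So the corollary has no classical counterpart.

Recall that a closed set $D$ is \emph{definable} over $K$ if the distance to $D$ is a definable
predicate over $K$. The next result says that $T$ has no Vaughtian pairs.

\begin{theorem}
\label{vaught}
Let $K\subsetneq L$ be models of $T$, and let $D$ be a non-compact set that is definable over
$K$, in any imaginary sort. Then $D(K)\neq D(L)$.
\end{theorem}
\begin{proof}
Suppose $D(K)=D(L)$. Take the ultrapowers of $K$ and $L$ by a non-principal ultrafilter on
$\omega$. They are distinct, since some element of $L$ has positive distance from $K$. They have
the same points of $D$, since definable sets commute with ultrapowers. So we may assume that $K$
is $\omega_1$-saturated.

As $D$ is not compact, there is $e\in D(\U)$ outside $\acl(K)$. Apply Proposition \ref{meet} to
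get $b$ and $r$. Then apply Lemma \ref{uniform}, with $C=K$ and some $\rho\in(r,1)$, to get $m$
and $\varphi$. By Proposition \ref{onetypes}, $L$ contains an element $b'$ that is Gauss over
$K$. Since $b'\equiv_Kb$, we have $\inf_{x\in D}\varphi(x,b')=0$. Hence $\varphi(e',b')<1$ for
some $e'\in D(L)=D(K)$.

Let $Y$ be a maximal subset of $\{y\in K\PP:\varphi(e',y)<1\}$ whose points are at mutual
distance at least $\rho$. It has fewer than $m$ elements. The finitely many open conditions
\[
\varphi(e',z)<1,\qquad d(z,y)>\rho\quad(y\in Y)
\]
have parameters in $\dcl(K)$, and $b'$ satisfies them. So some point of $K\PP$ satisfies them,
contradicting the maximality of $Y$.
\end{proof}

\section{Models of \texorpdfstring{$\ACMVF$}{ACMVF}: Saturation}
\label{saturated}

In this section we show that the cardinality of the residue field plays the role of a
dimension.

\begin{lemma}
\label{satchar}
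Let $\kappa$ be uncountable. A model $K$ is $\kappa$-saturated if and only if it is spherically
complete, $|K^\times|=\R^{>0}$, and $\widetilde K$ has cardinality at least $\kappa$.
\end{lemma}
\begin{proof}
Suppose $K$ is $\kappa$-saturated. The first two conditions hold by Proposition \ref{onetypes}.
If $\widetilde K$ had cardinality less than $\kappa$, some submodel of density character less
than $\kappa$ would have the same residue field. Then $K$ would omit the Gauss type over that
submodel.

Conversely, assume the three conditions. Let $A\subseteq K$ have cardinality less than $\kappa$,
and let $a\notin K$ be a field element. We must realize $\tp(a/A)$ in $K$. Write $a=c+sb$ as in
Lemma \ref{affine}. Let $K_0\subseteq K$ be a model of density character less than $\kappa$
that contains $A$, $c$ and $s$. Its residue field has cardinality less than $\kappa$, so some
$u\in K$ is Gauss over $K_0$. Then $u\equiv_{K_0}b$, and hence $c+su\equiv_Aa$.
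\end{proof}

\begin{theorem}
\label{dimension}
Let $K$ be an $\omega_1$-saturated model of $T$, and let $\mu$ be the cardinality of
$\widetilde K$. Then $K$ is $\mu$-saturated but not $\mu^+$-saturated. Its density character and
its cardinality are both $\mu^\omega$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma \ref{satchar}.

Let $R\subseteq K$ contain exactly one representative of each residue, and fix a
$\frac12$-scale in $K$. Every sequence from $R$ has a pseudo-sum in $K$. By Lemma \ref{sums}(2)
this gives $\mu^\omega$ points at mutual distance greater than $\frac12$.

For the upper bound, start with $R$ and repeatedly add realizations in $K$ of all $1$-types over
countable subsets. After $\omega_1$ steps we obtain an $\omega_1$-saturated model
$K'\subseteq K$ of cardinality at most $\mu^\omega$. No element of $K$ is Gauss over $K'$,
because $R\subseteq K'$. By Proposition \ref{onetypes}, $K'=K$.
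\end{proof}

Shelah and Usvyatsov \cite[Section 7]{SU} define unidimensionality in terms of saturation. They
require a regular cardinal $\lambda$ such that every $\lambda$-saturated model of size at least
$\lambda^+$ is $\lambda^+$-saturated. Part (1) of the next result shows that $T$ meets this
definition too.

\begin{corollary}
\label{categorical}
Let $\theta$ be an infinite cardinal and $\lambda=(2^\theta)^+$.
\begin{enumerate}
\item Every $\omega_1$-saturated model of $T$ of cardinality greater than $\lambda$ is
$\lambda^+$-saturated.
\item Up to isomorphism, $T$ has exactly one $\omega_1$-saturated model of density character
$\lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\lambda^\omega=\lambda$, and $\mu^\omega<\lambda$ for all $\mu<\lambda$. Thus
$\mu^\omega>\lambda$ implies $\mu>\lambda$, and $\mu^\omega=\lambda$ implies $\mu=\lambda$. By
Theorem \ref{dimension}, the first implication gives (1). The second shows that an
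$\omega_1$-saturated model of density character $\lambda$ is saturated, and hence unique. Such a
model exists because $\lambda^\omega=\lambda$.
\end{proof}

\section{Models of \texorpdfstring{$\ACMVF$}{ACMVF}: Constructions}
\label{many}

Once saturation is dropped, the number of models is as large as it can be. We code stationary
sets by means of nearest points. The use of stationary sets as invariants is due to Shelah
\cite[Chapter VIII]{Sh}, and the construction follows the pattern familiar from almost free
abelian groups; see Eklof and Mekler \cite{EM}.

\begin{lemma}
\label{metricprox}
Let $K\subseteq L$ be models. Then $K$ is proximinal in $L$ if and only if every point of
$L\PP$ has a nearest point in $K\PP$ for the metric $d$.
\end{lemma}
\begin{proof}
Both conditions need only be checked for $z\in L$ with $|z|\leq1$. For the first this follows
by multiplying by elements of $K^\times$, and for the second by using the isometry
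$x\mapsto1/x$. For such $z$ we have $d(z,y)=\min\{1,|z-y|\}$ and $d(z,\infty)=1$. If
$\dist(z,K)<1$, the two notions of nearest point coincide. If $\dist(z,K)=1$, then $0$ is a
nearest point in both senses.
\end{proof}

\begin{lemma}
\label{code}
Let $\kappa$ be regular and uncountable, and let $S\subseteq\kappa$ consist of ordinals of
cofinality $\omega$. There is a model $K^S$ of density character $\kappa$ that is the union of an
increasing chain of models $(K_\alpha:\alpha<\kappa)$ such that:
\begin{enumerate}
\item each $K_\alpha$ has density character less than $\kappa$, and for limit $\alpha$ the model
$K_\alpha$ is the closure of $\bigcup_{\beta<\alpha}K_\beta$;
\item $K_\alpha$ is proximinal in $K^S$ if and only if $\alpha\notin S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_0$ be a separable model, and fix a $\frac12$-scale $(t_n)$ in $K_0$. Limit stages are
dictated by (1). At successor stages we put $K_{\alpha+1}=K_\alpha\langle x_\alpha\rangle$, with
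$x_\alpha$ chosen as follows. If $\alpha\notin S$, then $x_\alpha$ is Gauss over $K_\alpha$. If
$\delta\in S$, we choose successor ordinals $\alpha_0<\alpha_1<\cdots$ with supremum $\delta$,
and let $x_\delta$ be a pseudo-sum of $(x_{\alpha_n})_n$.

The union $K^S$ is complete, because $\kappa$ has uncountable cofinality. It has density
character $\kappa$, because the $x_\alpha$ with $\alpha\notin S$ are at mutual distance $1$. It
remains to prove (2).

Let $\delta\in S$. The partial sum $c_n=\sum_{k<n}t_kx_{\alpha_k}$ lies in $K_{\alpha_n}$, and
$x_{\alpha_n}$ is Gauss over $K_{\alpha_n}$. By Lemma \ref{sums}(1),
\begin{equation}
\tag{$*$}
(x_\delta-c_n)/t_n\ \text{ is Gauss over }K_{\alpha_n}.
\end{equation}
Thus $\dist(x_\delta,K_{\alpha_n})=|t_n|$, and so $\dist(x_\delta,K_\delta)=\frac12$. Suppose
this distance were attained at $c\in K_\delta$. Some $K_{\alpha_n}$ contains a point $c'$ with
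$|c-c'|\leq\frac12$. Then $|x_\delta-c'|\leq\frac12<|t_n|$, which is impossible. So $K_\delta$
is not proximinal in $K^S$.

Now fix $\alpha\notin S$. We show by induction on $\beta\geq\alpha$ that $K_\alpha$ is
proximinal in $K_\beta$. Limit stages follow from Lemma \ref{prox}(2). The step from
$\beta\notin S$ to $\beta+1$ follows from Lemma \ref{prox}(1) and (3).

Consider the step from $\delta\in S$ to $\delta+1$. Here $\alpha<\delta$, so
$\alpha\leq\alpha_n$ for all large $n$. For these $n$, the induction hypothesis says that
$K_\alpha$ is proximinal in $K_{\alpha_n}$. By $(*)$ and Lemma \ref{prox}(3), $K_{\alpha_n}$ is
proximinal in $K_{\alpha_n}\langle x_\delta\rangle$. Hence $K_\alpha$ is proximinal in
$K_{\alpha_n}\langle x_\delta\rangle$. These fields increase with $n$. The closure of their
union is algebraically closed and contains $K_\delta$ and $x_\delta$, so it equals
$K_{\delta+1}$. Lemma \ref{prox}(2) completes the step.
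\end{proof}

\begin{theorem}
Let $\kappa$ be a regular uncountable cardinal. Then $T$ has $2^\kappa$ models of density
character $\kappa$ whose underlying metric spaces are pairwise non-isometric.
\end{theorem}
\begin{proof}
Let $(K_\alpha)$ and $(K'_\alpha)$ be the chains that Lemma \ref{code} associates with $S$ and
$S'$, and suppose $f$ is an isometry from $K^S\PP$ onto $K^{S'}\PP$. Since $\kappa$ is regular,
a subset of either space that has density character less than $\kappa$ lies in one member of
the corresponding chain. Together with (1), this shows that $f(K_\alpha\PP)=K'_\alpha\PP$ for
all $\alpha$ in a closed unbounded subset of $\kappa$. For such $\alpha$, Lemma
\ref{metricprox} and (2) show that $\alpha\in S$ if and only if $\alpha\in S'$. So the
symmetric difference of $S$ and $S'$ is not stationary.

By Solovay's theorem (see Jech \cite[Chapter 8]{Je}), the ordinals below $\kappa$ of cofinality
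$\omega$ can be partitioned into $\kappa$ stationary sets. Taking unions of subfamilies gives
$2^\kappa$ sets, any two of which have stationary symmetric difference.
\end{proof}

We have not treated singular density characters.

\section{A stronger form of unidimensionality}
\label{strong}

Corollary \ref{categorical}(2) does not extend to all large cardinals. For instance, let $k$ be
an algebraically closed field of uncountable cardinality $\mu<\mu^\omega$. The Hahn series field
$k((t^{\R}))$ is algebraically closed and spherically complete. By Lemma \ref{satchar} and
Theorem \ref{dimension}, it is an $\omega_1$-saturated model of $\ACMVF$ of density character
$\mu^\omega$ that is not saturated.

The next result shows that this is unavoidable in a counterexample. Its proof adapts classical
arguments of Shelah \cite{Sh}, and does not involve Hrushovski's theorem.

\begin{proposition}
Let $T'$ be a complete continuous theory in a countable signature that is stable but not
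superstable, and suppose $2^\omega\leq\lambda<\lambda^\omega$. Then $T'$ has an
$\omega_1$-saturated model of density character greater than $\lambda$ that is not
$\lambda^+$-saturated.
\end{proposition}
\begin{proof}
We first find $\lambda$ parameters that force any $\omega_1$-saturated model containing them to
be large. There is a set $A$ with $|A|\geq2^\omega$ such that $S_1(A)$ has density character
greater than $|A|$. For each finite $A_0\subseteq A$, at most $2^\omega$ types over $A$ do not
fork over $A_0$, by stationarity over a separable model containing $A_0$. So there are
$p\in S_1(A)$ and $\epsilon>0$ such that $p$ is at distance greater than $\epsilon$ from all of
these types, for all finite $A_0$.

For a type $\pi$, let $\pi^\epsilon(x)$ be the partial type saying that $x$ is within distance
$\epsilon$ of a realization of $\pi$. By Fact \ref{forking}(2), $p^\epsilon$ divides over every
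finite subset of $A$. By compactness, there are finite sets
$\emptyset=A_0\subseteq A_1\subseteq\cdots$ in $A$ such that $(p|A_{n+1})^\epsilon$ divides over
$A_n$. This is witnessed by an $A_n$-indiscernible sequence of length $\lambda$ along which the
copies of $(p|A_{n+1})^\epsilon$ are $k_n$-inconsistent, for some integer $k_n$. Applying
automorphisms level by level, we obtain types $p_\sigma$ for $\sigma\in\lambda^{<\omega}$, each
conjugate to some $p|A_n$. They increase along every branch, and for $\sigma$ of length $n$ the
partial types $p_{\sigma i}^\epsilon$, $i<\lambda$, are $k_n$-inconsistent. Let $B_*$ be the set
of all their parameters.

Suppose $N\supseteq B_*$ is $\omega_1$-saturated. For each $\eta\colon\omega\to\lambda$, some
$a_\eta\in N$ realizes $\bigcup_np_{\eta|n}$. For any one point, the $\sigma$ such that it
satisfies $p_\sigma^\epsilon$ form a finitely branching tree. So that point is within
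$\epsilon$ of $a_\eta$ for at most $2^\omega$ functions $\eta$. Hence $N$ has density character
at least $\lambda^\omega$.

Next we construct such an $N$ that omits a type over $\lambda$ parameters. Let $q$ be a
non-algebraic $1$-type over a separable model $M$, and write $q|B$ for its non-forking extension
to $B\supseteq M$. Let $J$ be an $M$-independent sequence of $\omega_1$ realizations of $q$, and
put $B_0=B_*MJ$. Call a set $B\supseteq B_0$ \emph{good} if every realization of $q|B_0$
realizes $q|B$. Unions of chains of good sets are good.

Claim: if $B$ is good, every $1$-type over a countable subset of $B$ has a realization $b$ such
that $Bb$ is good.

By local character there is no forking chain of length $\omega_1$. So we can choose the
realization $b$ and a countable $C\subseteq B$ such that no extension of $\tp(b/C)$ to $B$ forks
over $C$. Suppose some realization $c$ of $q|B$ forks with $b$ over $B$. By finite character,
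$b$ forks with $C'c$ over $C$ for some countable $C'$ with $C\subseteq C'\subseteq B$. By local
character, some $c'\in J$ is independent from $C'$ over $M$, and then $c'\equiv_{C'}c$. An
automorphism over $C'$ that takes $c$ to $c'$ produces an extension of $\tp(b/C)$ that forks
with $C'c'\subseteq B$ over $C$. This contradiction proves the Claim.

Iterating the Claim gives a good set $N$ in which every $1$-type over a countable subset is
realized. Such a set is an $\omega_1$-saturated model. It omits $q|B_0$, because $q|N$ is
non-algebraic. Since $|B_0|\leq\lambda$, the model $N$ is not $\lambda^+$-saturated.
\end{proof}

Thus a countable stable continuous theory is superstable if all of its sufficiently large
$\omega_1$-saturated models are saturated. For countable classical theories this hypothesis is
equivalent to unidimensionality, by Hrushovski's theorem. For continuous theories it is not
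implied by unidimensionality, by Theorems \ref{main} and \ref{nosuper}.

\end{document}
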